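\documentclass[12pt]{article}

\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{url}

\title{Computing Interleaving Distance for Rectangle Decomposable Persistence Modules: Bottleneck Distance Is an Optimal Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\kk}{\Bbbk}

\begin{document}

\maketitle

\begin{abstract}
For persistence modules that decompose into rectangles, the bottleneck distance can be computed in polynomial time and is used in place of the interleaving distance. In two parameters it is off by a factor of at most $3$. Whether the interleaving distance itself is hard to compute for these modules has been open, since the known hardness proofs need summands with an unbounded number of corners. We show that, over every field, it is NP-hard to approximate it within any factor below $3$. Hence no polynomial time algorithm has a better guarantee than the bottleneck distance unless $\mathrm{P}=\mathrm{NP}$. We also determine where the hardness begins. If the rectangles have at most two finite sides, the two distances agree. With three finite sides they can differ, and the interleaving distance is NP-hard to approximate within any factor below $5/3$. In particular, for free modules the isometry theorem fails and the problem becomes NP-hard exactly at three parameters, and the approximation threshold at four parameters is exactly $3$.
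\end{abstract}

\section{Introduction}\label{sec:intro}

Persistence modules are compared by the interleaving distance $d_I$~\cite{CCGGO09}, which over prime fields is the most discriminating stable distance between them~\cite{Lesnick15}. Its definition asks for linear maps that satisfy a system of quadratic equations, and so does not suggest an efficient algorithm. For $1$-parameter modules the difficulty disappears. Such a module is a sum of bars, and the isometry theorem~\cite{CCGGO09,Lesnick15} identifies $d_I$ with the bottleneck distance $d_B$~\cite{CEH07}, the cost of a best matching between the bars. This matching can be found quickly~\cite{KMN17}.

With several parameters one can still match indecomposable summands, and $d_I\le d_B$ still holds. In general there is no bound in the other direction~\cite{BL18}, but there is one when the summands have simple shapes. Botnan and Lesnick~\cite{BL18} proved such a bound for blocks. Bjerkevik~\cite{Bjerkevik21} proved $d_B=d_I$ for blocks and triangles, $d_B\le(2n-1)d_I$ for rectangle decomposable $n$-parameter modules, and $d_B\le(n-1)d_I$ for free $n$-parameter modules with $n\ge 2$. He also gave two sums of three planar rectangles with $d_B=3d_I$. Dey and Xin~\cite{DX18} showed how to compute $d_B$ in polynomial time for interval decomposable modules. Rectangles have since become the standard class on which $d_I$ is estimated through $d_B$; see~\cite{DX21,BLP24,AN26}.

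It has not been known whether this detour through $d_B$ is necessary. Building on~\cite{BB18}, Bjerkevik, Botnan and Kerber~\cite{BBK20} proved that, over finite fields, approximating $d_I$ within a factor below $3$ is NP-hard. Their modules are sums of staircases, and each staircase stores a row or a column of an arbitrary zero pattern in its corners. A planar rectangle is described by four numbers and cannot store such a row. They point out that $d_B$ is a $3$-approximation for rectangles, but their lower bound does not apply there. To our knowledge, even the exact computation of $d_I$ has not been shown to be hard for rectangles, or for free modules with a fixed number of parameters. Our main result is that \emph{for rectangle decomposable $2$-parameter modules over any field, approximating $d_I$ within a factor below $3$ is NP-hard} (Theorem~\ref{thm:four}). The upper and lower bounds thus meet on one class of modules, and the bottleneck distance is an optimal polynomial time approximation on it unless $\mathrm{P}=\mathrm{NP}$. The same is true for free $4$-parameter modules.

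We complement this by finding the exact boundary of tractability (Theorem~\ref{thm:class}). It depends only on the number of finite sides of the rectangles. Up to two sides, $d_I=d_B$. For three sides, which includes free $3$-parameter modules, we give an example with $d_B\ge\frac53 d_I$ and prove that approximating $d_I$ within a factor below $5/3$ is NP-hard. We do not determine the best approximation factor for three sides, or for five and more.

The translation of interleavings into matrices with prescribed zeros is from~\cite{Bjerkevik21,BB18}, and the use of a parity gap to obtain the factor $3$ is from~\cite{BBK20}. Our gadget for four sides is built around Bjerkevik's example. What is new is a way to turn this example on and off, a second gadget for three sides, and a proof that the state of a gadget can be carried along a chain of rectangles.

\section{Persistence modules}\label{sec:modules}

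Throughout, $\kk$ is an arbitrary fixed field. We order $\Real^n$ coordinatewise, write $|\cdot|_\infty$ for the maximum norm, and put $\vec\delta=(\delta,\ldots,\delta)$.

\begin{definition}[Persistence module]
An $n$-parameter persistence module $M$ is a functor from the poset $\Real^n$ to finite dimensional $\kk$-vector spaces. Its spaces and maps are written $M_z$ and $\rho^M_{z\to z'}$. The shift $M_{\to\delta}$ is the module $z\mapsto M_{z+\vec\delta}$. We call $M$ $\delta$-trivial if all maps $\rho^M_{z\to z+\vec\delta}$ vanish.
\end{definition}

\begin{definition}[Interleaving distance]
A $\delta$-interleaving of $M$ and $N$ is a pair of morphisms $\phi:M\to N_{\to\delta}$ and $\psi:N\to M_{\to\delta}$ such that, for all $z$,
$$\psi_{z+\vec\delta}\circ\phi_z=\rho^M_{z\to z+2\vec\delta},\qquad \phi_{z+\vec\delta}\circ\psi_z=\rho^N_{z\to z+2\vec\delta}.$$
The infimum of all $\delta\ge0$ for which one exists is $d_I(M,N)$.
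\end{definition}

\begin{definition}[Bottleneck distance]
Finite sums of indecomposables $M$ and $N$ are $\delta$-matched if their summands admit a partial bijection in which paired summands are $\delta$-interleaved and unpaired summands are $2\delta$-trivial. The infimum of all such $\delta$ is $d_B(M,N)$.
\end{definition}

Taking the direct sum of the interleavings of the pairs gives $d_I\le d_B$. By a \emph{$c$-approximation} of $d_I$ we mean a number between $d_I$ and $c\cdot d_I$.

\subsection{Rectangle decomposable modules}

\begin{definition}[Rectangle, type]
A rectangle is a nonempty set
$$I=\{z\in\Real^n\mid l_i\le z_i\le u_i\text{ for all }i\},$$
where $l_i\in\Real\cup\{-\infty\}$ and $u_i\in\Real\cup\{+\infty\}$. Its \emph{sides} are those of the $2n$ values $l_i,u_i$ that are finite. Its \emph{type} $\tau$ records which ones these are. If the type has $e$ sides, we list their values in a fixed order as a vector $p(I)\in\Real^e$.
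\end{definition}

The rectangle module $\kk_I$ is $\kk$ on $I$ and zero elsewhere, with identity maps inside $I$. A module is \emph{rectangle decomposable} if it is a finite sum of rectangle modules. It is \emph{$\tau$-decomposable} if all these rectangles have type $\tau$. As input to an algorithm, such a module is the list of its rectangles, with rational sides.

Bounded rectangles have $e=2n$. Free modules are those for which all $l_i$ and no $u_i$ are finite, so they have $e=n$. In the plane, quadrants and bands have $e=2$, and half-infinite strips have $e=3$.

The next proposition is the description of morphisms by valid intersections in~\cite{DX18}, specialized to rectangles (proof in Appendix~\ref{app:miss1}).

\begin{proposition}\label{prop:hom}
Let $I$ and $J$ be rectangles of the same type. Every morphism $\kk_I\to(\kk_J)_{\to\delta}$ is multiplication by a single scalar on $I\cap(J-\vec\delta)$. A nonzero morphism exists if and only if this set is nonempty and $p(J)\le p(I)+\vec\delta$.
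\end{proposition}

\section{Criterion for interleaving}\label{sec:criterion}

When all rectangles are large and overlap, only the inequality in Proposition~\ref{prop:hom} matters. We can then forget the modules and work with points in $\Real^e$.

\begin{definition}[Configuration]
A configuration consists of two finite families $P$ and $Q$ of points in $\Real^e$, called \emph{nodes}. Different nodes may occupy the same point. Fix a scale $\delta\ge0$. For nodes $x,y$ from different families, there is an \emph{arc} $x\to y$ if $y\le x+\vec\delta$. The pair $xy$ is an \emph{edge} if both $x\to y$ and $y\to x$, that is, if $|x-y|_\infty\le\delta$.
\end{definition}

\begin{definition}[Involution]
A $\delta$-involution of a configuration is a square matrix $\Theta$ over $\kk$, indexed by the nodes, such that $\Theta^2$ is the identity and $\Theta_{yx}\ne0$ only if $x\to y$. We also view it as the linear map $x\mapsto\sum_y\Theta_{yx}\,y$.
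\end{definition}

A perfect matching along edges gives an involution. More generally, if the nodes are partitioned into parts that have involutions, then the direct sum of these is an involution of the whole configuration.

Fix a type $\tau$ with $e$ sides. Suppose all coordinates of the nodes have absolute value at most $K$, and let $L\ge K+10$. For a node $x$, let $I(x)$ be the rectangle of type $\tau$ whose $j$-th side is $x_j-L$ if it is a lower side and $x_j+L$ if it is an upper side. The \emph{modules of the configuration} are
$$M=\bigoplus_{x\in P}\kk_{I(x)},\qquad N=\bigoplus_{y\in Q}\kk_{I(y)}.$$

\begin{theorem}\label{thm:criterion}
For $0\le\delta\le5$, the modules $M$ and $N$ are $\delta$-interleaved if and only if the configuration has a $\delta$-involution.
\end{theorem}

\begin{proof}
Every rectangle $I(x)$ contains the points $0$, $\vec\delta$ and $2\vec\delta$. Also, $p(I(y))\le p(I(x))+\vec\delta$ holds exactly when $y\le x+\vec\delta$. By Proposition~\ref{prop:hom}, the morphisms $\phi:M\to N_{\to\delta}$ therefore correspond to the matrices $A\in\kk^{Q\times P}$ with $A_{yx}\neq0$ only if $x\to y$, and $\phi_0=\phi_{\vec\delta}=A$. Likewise, the morphisms $\psi:N\to M_{\to\delta}$ correspond to the matrices $B\in\kk^{P\times Q}$ supported on arcs.

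By the same proposition, a morphism $M\to M_{\to2\delta}$ or $N\to N_{\to2\delta}$ is determined by its value at $0$. So $(\phi,\psi)$ is an interleaving if and only if $BA$ and $AB$ are identity matrices. This says that $\Theta=\left(\begin{smallmatrix}0&B\\A&0\end{smallmatrix}\right)$ is an involution.
\end{proof}

We call a point \emph{even} if all its coordinates are even integers, and \emph{odd} if all are odd integers. In the configurations that we build, the nodes of $P$ are even and those of $Q$ are odd.

\begin{corollary}\label{cor:gap}
Let $P$ be even, $Q$ odd, and $\epsilon\in\{1,3\}$. If the configuration has an $\epsilon$-involution, then $d_I(M,N)\le\epsilon$. Otherwise $d_I(M,N)\ge\epsilon+2$.
\end{corollary}

\begin{proof}
Coordinates of nodes from different families differ by odd integers. Hence every arc at a scale $\delta<\epsilon+2$ is already an arc at scale $\epsilon$. Now apply Theorem~\ref{thm:criterion}.
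\end{proof}

An involution may have nonzero entries on very long arcs, which makes it hard to analyze as a whole. We use only the following local information about it. The weights defined here are the entries of the relative gain array of $A$, known from control theory~\cite{Bristol66}.

\begin{definition}[Weight]
The weight of a pair of nodes in an involution $\Theta$ is $w(xy)=\Theta_{xy}\Theta_{yx}\in\kk$. It vanishes unless $xy$ is an edge.
\end{definition}

\begin{fact}\label{fact:local}
Let $\Theta$ be a $\delta$-involution.
\begin{enumerate}[label=(\roman*)]
\item The weights of the edges at any node add up to $1$.
\item If $x\ne z$ are nodes of the same family, then $\sum_y\Theta_{zy}\Theta_{yx}=0$, where $y$ runs over the nodes of the other family with $z-\vec\delta\le y\le x+\vec\delta$.
\end{enumerate}
\end{fact}

These are the diagonal and the off-diagonal entries of $\Theta^2$.

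\section{Hardness of approximating $d_I$}\label{sec:hardness}

We reduce from the following problem.

\medskip
\noindent{\sc 3-Dimensional Matching}. Given disjoint sets $X,Y,Z$ of equal size and a set $T\subseteq X\times Y\times Z$ of triples, decide whether some subset of $T$ covers every element exactly once.
\medskip

\noindent It is NP-complete even if no element lies in more than three triples~\cite[Problem SP1]{GJ79}, and we assume this restriction.

Each element will be represented by a \emph{junction}, each triple by a \emph{switch}, and each incidence by a \emph{wire}. We first describe the reduction in terms of four properties of the switch. We then construct a switch for $(e,\epsilon)=(4,1)$ and another for $(e,\epsilon)=(3,3)$. All arcs and edges in this section are taken at scale $\epsilon$.

\begin{definition}[Ray]
Let $g$ be a node and $\sigma\in\{\pm1\}^e$. The ray with \emph{base} $g$ and \emph{direction} $\sigma$ consists of the nodes $g+j\epsilon\sigma$ for $j=1,2,\ldots$ They alternate between the two families. Given an involution, the \emph{load} of the ray is the weight of the edge between its base and its first node.
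\end{definition}

Junctions and switches are described below with infinite rays. A configuration \emph{contains} a junction or a switch if its nodes within distance $20$ of the center of that junction or switch are exactly the nodes so described.

\begin{definition}[Junction]
A junction is a node $v$, its center, together with at most three rays that have base $v$ and distinct directions.
\end{definition}

Nodes on different rays of a junction differ by at least $2\epsilon$ in some coordinate, so no edge joins them.

\begin{proposition}\label{prop:junction}
In any $\epsilon$-involution of a configuration that contains a junction, one ray of the junction has load $1$ and the others have load $0$.
\end{proposition}

\begin{proof}
Let $x=v+\epsilon\sigma$ and $z=v+\epsilon\sigma'$ be the first nodes of two rays. Exchanging them if necessary, there is a coordinate $i$ with $\sigma_i=-1$ and $\sigma'_i=1$. A node $y$ with $z-\vec\epsilon\le y\le x+\vec\epsilon$ lies within distance $2\epsilon$ of $v$ and has $y_i=v_i$. No node of a ray has this $i$-th coordinate, so $y=v$. Fact~\ref{fact:local}(ii) gives $\Theta_{zv}\Theta_{vx}=0$, and hence $w(xv)\,w(zv)=0$. So at most one load is nonzero. By Fact~\ref{fact:local}(i), the loads add up to $1$.
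\end{proof}

\begin{definition}[Switch]\label{def:switch}
A switch consists of a finite configuration in $[-6,6]^e$, its \emph{core}, and four rays with distinct directions. Its center is the origin. The set $H$ of core nodes at the origin is the \emph{hub}, and it contains a node $s$. Ray $0$ has base $s$ and direction $\vec1$. It is joined to all of $H$, and its load is the total weight of the edges between $H$ and its first node. Rays $1$ and $2$ have odd core nodes $b_1$ and $b_2$ as bases. Ray $3$ has an even core node $a_1\notin H$ as base. We require:
\begin{enumerate}[label=(S\arabic*)]
\item Every edge at a node of a ray joins two consecutive nodes of that ray, or joins its first node to its base (to a node of $H$, for ray $0$).
\item The core has an $\epsilon$-involution.
\item The core without $s,b_1,b_2,a_1$ has a perfect matching along edges.
\item In any $\epsilon$-involution of a configuration that contains the switch, if ray $0$ has load $1$, then rays $1$ and $2$ have load $1$.
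\end{enumerate}
\end{definition}

Switches are translated only by even vectors. A \emph{wire} is a path of edges that leaves the core of a switch along one of its rays and reaches the center of a junction along one of its rays. Its inner nodes lie on no other edges, except for the edges between ray $0$ and the hub.

\bigskip
\noindent\textbf{Algorithm} {\sc Reduction} (output: a configuration, input: $X,Y,Z,T$)
\begin{enumerate}
\item Place one switch for each triple of $T$.
\item Place two junctions $x,x'$ with odd centers for each $x\in X$, and one junction with even center for each element of $Y\cup Z$. A junction has one ray for each triple that contains its element.
\item For each triple $(x,y,z)$, join the rays $0,1,2,3$ of its switch by wires to the junctions $x,y,z,x'$ respectively.
\end{enumerate}

The following proposition says that there is room for the wires (proof in Appendix~\ref{app:miss2}).

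\begin{proposition}\label{prop:layout}
Let $e\ge3$ and fix a switch. Algorithm {\sc Reduction} can be carried out in polynomial time, with polynomially bounded integer coordinates, so that the output contains all its switches and junctions and has no edges other than those of the cores and the wires.
\end{proposition}

\begin{proposition}\label{prop:correct}
The output of {\sc Reduction} has an $\epsilon$-involution if and only if some subset of $T$ covers every element exactly once.
\end{proposition}

\begin{proof}
The two ends of each wire lie in different families, so each wire has an odd number of edges. Number them from the switch to the junction.

$\Longleftarrow$ direction: Let $T'\subseteq T$ cover every element once. For a triple in $T'$, take the odd-numbered edges of its four wires. They cover the inner nodes of these wires, the four junction centers, and $s,b_1,b_2,a_1$. Match the rest of the core by (S3). For a triple outside $T'$, take the even-numbered edges of its wires, which cover exactly their inner nodes, and use (S2) on the core. Every node has now been used exactly once. The direct sum of these pieces is an involution.

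$\Longrightarrow$ direction: Let $\Theta$ be an involution. If a wire has load $\lambda$ at its switch, then by Fact~\ref{fact:local}(i) the following edges have weights $1-\lambda,\lambda,\ldots,1-\lambda,\lambda$. So it also has load $\lambda$ at its junction.

Let $T'$ be the set of triples whose ray $0$ has load $1$. By Proposition~\ref{prop:junction}, each $x\in X$ lies in exactly one triple of $T'$, so $|T'|=|X|$. For $(x,y,z)\in T'$, property (S4) shows that the wires to $y$ and to $z$ have load $1$. A junction has only one wire of load $1$, so two triples of $T'$ share no element of $Y\cup Z$. Since $|Y|=|Z|=|T'|$, every element is covered exactly once.
\end{proof}

It remains to construct the switches.

\subsection{2-parameter rectangles}

Let $e=4$ and $\epsilon=1$. The core has the six nodes
$$\begin{array}{llll}
P:& s=(0,0,0,0),& a_1=(0,0,2,-2),& a_2=(-2,2,0,0),\\[2pt]
Q:& t=(-1,1,1,-1),& b_1=(1,1,-1,-1),& b_2=(-1,-1,1,1).
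\end{array}$$
Its edges are $st$, $sb_1$, $sb_2$, $ta_1$ and $ta_2$. It also has the arcs $a_1\to b_1\to a_2\to b_2\to a_1$. This is the pattern of Bjerkevik's example~\cite{Bjerkevik21}. The hub is $H=\{s\}$. Rays $1$, $2$ and $3$ have the directions
$$(1,1,-1,-1),\qquad(-1,-1,1,1),\qquad(-1,-1,1,-1).$$

\begin{proposition}\label{prop:switch4}
These data form a switch.
\end{proposition}

\begin{proof}
(S1): We separate the rays in turn from all other nodes.
\begin{itemize}
\item Nodes of ray $0$ have all coordinates $\ge1$. Every node outside $H$ and ray $0$ has a coordinate $\le-1$.
\item Nodes of ray $1$ have third coordinate $\le-2$. All other nodes except $b_1$ have third coordinate $\ge0$.
\item Nodes of ray $2$ have fourth coordinate $\ge2$. Nodes of ray $3$, and core nodes other than $b_2$, have fourth coordinate $\le0$.
\item Nodes of ray $3$ have third coordinate $\ge3$. Core nodes other than $a_1$ have third coordinate $\le1$.
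\end{itemize}

(S2): Define $\Theta$ by
$$\begin{array}{lll}
a_1\mapsto t+b_1,& a_2\mapsto t+b_2,& s\mapsto t+b_1+b_2,\\[2pt]
b_1\mapsto s-a_2,& b_2\mapsto s-a_1,& t\mapsto a_1+a_2-s.
\end{array}$$
It is supported on arcs, and the two rows are mutually inverse maps.

(S3): The remaining nodes $a_2$ and $t$ form an edge.

(S4): Let $\pi=\vec1$ be the first node of ray $0$. Its load is $\Theta_{\pi s}\Theta_{s\pi}=1$, so $\Theta_{\pi s}\ne0$. For $i=1,2$, consider a node $y$ with $\pi-\vec1\le y\le b_i+\vec1$. It has no negative coordinate, so it lies in $H$ or on ray $0$. It has a zero coordinate, so $y=s$. Fact~\ref{fact:local}(ii) gives $\Theta_{\pi s}\Theta_{sb_i}=0$, and hence $w(sb_i)=0$. The only other edge at $b_i$ is the first edge of ray $i$, which must therefore have weight $1$.
\end{proof}

\begin{theorem}\label{thm:four}
Let $\kk$ be any field and $\tau$ any type with at least four sides. Given $\tau$-decomposable modules $M$ and $N$, it is NP-hard to distinguish $d_I(M,N)\le1$ from $d_I(M,N)\ge3$. In particular, approximating $d_I$ within a factor below $3$ is NP-hard for rectangle decomposable $2$-parameter modules and for free $4$-parameter modules.
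\end{theorem}

\begin{proof}
For $e=4$, run {\sc Reduction} with the switch of Proposition~\ref{prop:switch4} and take the modules of the resulting configuration. The claim follows from Propositions~\ref{prop:layout} and~\ref{prop:correct} and Corollary~\ref{cor:gap}. For $e>4$, append zero coordinates to all nodes. This changes no arc at any scale.
\end{proof}

\begin{remark}
The number $L$ in Section~\ref{sec:criterion} may be taken as large as we like. After dividing all coordinates by $L$, the planar rectangles of the hard instances lie within any prescribed distance of the square $[-1,1]^2$.
\end{remark}

\begin{remark}
The hook with corners $\alpha\le\beta$ in $\Real^2$ is the set $\{z\mid z\ge\alpha,\ z\not\ge\beta\}$. Hook modules are the building blocks of the stable signed barcodes of~\cite{BOOS24}. Assign to $x\in\Real^4$ the hook with $\alpha=(x_1-L,x_2-L)$ and $\beta=(x_3+L,x_4+L)$. Its module has one generator, at $\alpha$, and one relation, at $\beta$. For shifts $\delta\le10$, a morphism from the module of $x$ to the shifted module of $y$ is thus determined by its value at $0$, and it can be nonzero exactly when $y\le x+\vec\delta$. So Theorems~\ref{thm:criterion} and~\ref{thm:four} hold for sums of $2$-parameter hooks as well.
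\end{remark}

\subsection{3-parameter free modules}

Each of the four arcs in the cycle $a_1\to b_1\to a_2\to b_2\to a_1$ above is long in a different coordinate. With three coordinates we use a cycle of six arcs instead, and the hub gets two nodes.

Let $e=3$ and $\epsilon=3$. The hub is $H=\{s,s'\}$, and the other nodes of the core are $f=(-2,-2,-2)\in P$ and
$$\begin{array}{llll}
P:& a_1=(4,0,-6),& a_2=(-6,4,0),& a_3=(0,-6,4),\\[2pt]
Q:& b_1=(-1,3,-3),& b_2=(-3,-1,3),& b_3=(3,-3,-1),\\[2pt]
Q:& t_1=(1,1,-3),& t_2=(-3,1,1),& t_3=(1,-3,1).
\end{array}$$
Indices are read modulo $3$. The rotation $(z_1,z_2,z_3)\mapsto(z_3,z_1,z_2)$ raises each index by one. The complete list of arcs is
\begin{gather*}
a_i\to t_i,\,b_i;\qquad f\to t_1,t_2,t_3;\qquad s,s'\to\text{every node of }Q;\\
t_i\to a_i,\,a_{i+1},\,f,\,s,\,s';\qquad b_i\to a_{i+1},\,f,\,s,\,s'.
\end{gather*}
In particular, the only core nodes joined to $b_i$ by an edge are $s$ and $s'$. Rays $1$, $2$ and $3$ have the directions
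$$(-1,1,-1),\qquad(-1,-1,1),\qquad(1,-1,-1).$$

\begin{proposition}\label{prop:switch3}
These data form a switch.
\end{proposition}

\begin{proof}
(S1): We again treat the rays in turn.
\begin{itemize}
\item Nodes of ray $0$ have all coordinates $\ge3$. Every node outside $H$ and ray $0$ has a coordinate $\le-2$.
\item The first node of ray $1$ is $(-4,6,-6)\in P$, and the core nodes of $Q$ other than $b_1$ have second coordinate $\le1$. Later nodes of ray $1$ have second coordinate $\ge9$, and all core nodes have second coordinate $\le4$. The same argument applies to ray $2$, which is the rotation of ray $1$.
\item Nodes of ray $3$ have third coordinate $\le-9$. Core nodes other than $a_1$ have third coordinate $\ge-3$.
\item Rays $1$ and $2$ are at least $10$ apart in the second coordinate. Both are at least $11$ away from ray $3$ in the first coordinate.
\end{itemize}

(S2): Put $v_1=s$, $v_2=s'$ and $v_3=f-s-s'$. These form a basis of the span of $s,s',f$. Define $\Theta$ by
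$$\begin{array}{ll}
a_i\mapsto t_i+b_i,& v_i\mapsto t_{i+1}+b_{i+1}-b_i,\\[2pt]
t_i\mapsto a_i-a_{i+1}+v_i,& b_i\mapsto a_{i+1}-v_i.
\end{array}$$
Then $f=v_1+v_2+v_3\mapsto t_1+t_2+t_3$, so $\Theta$ is supported on arcs. We have $\Theta^2(a_i)=\Theta(t_i+b_i)=a_i$ and $\Theta^2(v_i)=a_{i+1}-(a_{i+1}-v_i)=v_i$. As $|P|=|Q|=6$, the two blocks of $\Theta$ are mutually inverse.

(S3): Take the edges $s'b_3$, $ft_1$, $a_2t_2$ and $a_3t_3$.

(S4): Let $\pi=\vec3$ be the first node of ray $0$. Its load is $1$, so the row vector $(\Theta_{\pi s},\Theta_{\pi s'})$ is nonzero. A node $y$ with $\pi-\vec3\le y\le b_j+\vec3$ has no negative coordinate and has a zero coordinate, so it lies in $H$. By Fact~\ref{fact:local}(ii), the three column vectors $(\Theta_{sb_j},\Theta_{s'b_j})^T$ are all annihilated by this row vector. Hence the $3\times3$ matrix
$$C_{ij}=\sum_{y\in H}\Theta_{b_iy}\Theta_{yb_j}$$
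has rank at most $1$.

Next we find two zero entries of $C$. A node $y\in P$ with $b_3-\vec3\le y\le b_1+\vec3$ has $0\le y_1\le2$ and $y_3\le0$. The first condition leaves only $s,s',a_3$, and the second excludes $a_3$. So $C_{31}=0$ by Fact~\ref{fact:local}(ii). A node $y\in P$ with $b_2-\vec3\le y\le b_3+\vec3$ has $0\le y_3\le2$ and $y_2\le0$. The first condition leaves only $s,s',a_2$, and the second excludes $a_2$. So $C_{23}=0$.

The entry $C_{ii}$ is the total weight of the edges between $b_i$ and $H$. There are no other edges at $b_3$, so $C_{33}=1$. All $2\times2$ minors of $C$ vanish, which gives
$$C_{11}=C_{13}C_{31}=0,\qquad C_{22}=C_{23}C_{32}=0.$$
By Fact~\ref{fact:local}(i), rays $1$ and $2$ have the loads $1-C_{11}=1$ and $1-C_{22}=1$.
\end{proof}

The core alone is a counterexample to the isometry theorem.

\begin{corollary}\label{cor:isometry}
Over every field there are free $3$-parameter modules $M$ and $N$, with six generators each, such that $d_I(M,N)\le3$ and $d_B(M,N)\ge5$.
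\end{corollary}

\begin{proof}
Take the free modules of the core. They are $3$-interleaved by (S2). A free summand is never $2\delta$-trivial, and two free summands are $\delta$-interleaved only if their generators are within distance $\delta$. For $\delta<5$, the three nodes $b_1,b_2,b_3$ have only the two possible partners $s$ and $s'$. So $M$ and $N$ are not $\delta$-matched.
\end{proof}

\begin{theorem}\label{thm:three}
Let $\kk$ be any field and $\tau$ any type with three sides. Given $\tau$-decomposable modules $M$ and $N$, it is NP-hard to distinguish $d_I(M,N)\le3$ from $d_I(M,N)\ge5$. In particular, approximating $d_I$ within a factor below $5/3$ is NP-hard for free $3$-parameter modules and for sums of half-infinite strips in the plane.
\end{theorem}

\begin{proof}
Run {\sc Reduction} with the switch of Proposition~\ref{prop:switch3}, and apply Propositions~\ref{prop:layout} and~\ref{prop:correct} and Corollary~\ref{cor:gap}.
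\end{proof}

\section{A matching bound from $d_B$}\label{sec:upper}

We now compare the hardness results with what the bottleneck distance achieves. The next proposition is due to Bjerkevik~\cite[Theorems 4.3 and 4.12]{Bjerkevik21} for bounded rectangles and for free modules. His argument applies to every type, and we include it in Appendix~\ref{app:miss3}.

\begin{proposition}\label{prop:stability}
If $\tau$ has $e$ sides, then $d_B\le\max\{1,e-1\}\cdot d_I$ for $\tau$-decomposable modules.
\end{proposition}

The distance between two rectangle modules is given by a closed formula~\cite{BLP24}, and $d_B$ is obtained from these distances by bipartite matching in polynomial time~\cite{DX18}. Together with Theorems~\ref{thm:four} and~\ref{thm:three}, this gives our classification.

\begin{theorem}\label{thm:class}
Let $\kk$ be any field and $\tau$ a type with $e$ sides. The following holds for $\tau$-decomposable modules.
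\begin{enumerate}[label=(\roman*)]
\item If $e\le2$, then $d_I=d_B$, and $d_I$ is computable in polynomial time.
\item If $e=3$, then $d_B$ is a $2$-approximation of $d_I$, and every factor below $5/3$ is NP-hard.
\item If $e=4$, then $d_B$ is a $3$-approximation of $d_I$, and every factor below $3$ is NP-hard.
\item If $e\ge5$, then $d_B$ is an $(e-1)$-approximation of $d_I$, and every factor below $3$ is NP-hard.
\end{enumerate}
\end{theorem}

\begin{corollary}
Assume $\mathrm{P}\ne\mathrm{NP}$. Then $d_I$ is computable in polynomial time for free $n$-parameter modules if and only if $n\le2$, and for rectangle decomposable $n$-parameter modules if and only if $n=1$. For rectangle decomposable $2$-parameter modules, a polynomial time $c$-approximation exists if and only if $c\ge3$.
\end{corollary}

\begin{proof}
The negative statements and the case of free modules are contained in Theorem~\ref{thm:class}. For sums of rectangles of mixed types, the positive statements follow from the bound $d_B\le(2n-1)d_I$ of~\cite[Theorem 4.3]{Bjerkevik21}.
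\end{proof}

The corollary also limits all efficiently computable lower bounds on $d_I$. Unless $\mathrm{P}=\mathrm{NP}$, none of them has a better worst-case ratio on planar rectangles than $d_B/3$.

\section{Conclusions}

We determined the exact threshold for approximating the interleaving distance between rectangle decomposable $2$-parameter modules, and showed that the bottleneck distance attains it. For rectangles of any fixed type we obtained a dichotomy: either $d_I=d_B$, or computing $d_I$ is NP-hard.

Two gaps remain. For three sides, both the best constant $c$ in $d_B\le c\cdot d_I$ and the best approximation factor lie between $5/3$ and $2$. For $e\ge5$ sides, our results place them only between $3$ and $e-1$. It would be interesting to know whether the two quantities agree for every type, as they do for $e\le2$ and $e=4$ when $\mathrm{P}\neq\mathrm{NP}$.

\begin{thebibliography}{99}

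\bibitem{AN26}
M.~Ali and T.~Needham. Intrinsic interleaving distance on the space of rectangle-decomposable persistence modules. arXiv:2612.04235, 2026.

\bibitem{BLP24}
M.~A. Batan, C.~Landi, and M.~Pamuk. A closed formula for the interleaving distance of rectangle persistence modules. arXiv:2411.01430, 2024.

\bibitem{Bjerkevik21}
H.~B. Bjerkevik. On the stability of interval decomposable persistence modules. \emph{Discrete Comput. Geom.}, 66:92--121, 2021.

\bibitem{BB18}
H.~B. Bjerkevik and M.~B. Botnan. Computational complexity of the interleaving distance. In \emph{Proc. 34th Sympos. Comput. Geom.}, 2018.

\bibitem{BBK20}
H.~B. Bjerkevik, M.~B. Botnan, and M.~Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.}, 20(5):1237--1271, 2020.

\bibitem{BL18}
M.~B. Botnan and M.~Lesnick. Algebraic stability of zigzag persistence modules. \emph{Algebr. Geom. Topol.}, 18(6):3133--3204, 2018.

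\bibitem{BOOS24}
M.~B. Botnan, S.~Oppermann, S.~Oudot, and L.~Scoccola. On the bottleneck stability of rank decompositions of multi-parameter persistence modules. \emph{Adv. Math.}, 451:109780, 2024.

\bibitem{Bristol66}
E.~H. Bristol. On a new measure of interaction for multivariable process control. \emph{IEEE Trans. Automat. Control}, 11(1):133--134, 1966.

\bibitem{CCGGO09}
F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~J. Guibas, and S.~Y. Oudot. Proximity of persistence modules and their diagrams. In \emph{Proc. 25th Sympos. Comput. Geom.}, pages 237--246, 2009.

\bibitem{CEH07}
D.~Cohen-Steiner, H.~Edelsbrunner, and J.~Harer. Stability of persistence diagrams. \emph{Discrete Comput. Geom.}, 37(1):103--120, 2007.

\bibitem{DX18}
T.~K. Dey and C.~Xin. Computing bottleneck distance for multi-parameter interval decomposable persistence modules. arXiv:1803.02869, 2018.

\bibitem{DX21}
T.~K. Dey and C.~Xin. Rectangular approximation and stability of $2$-parameter persistence modules. arXiv:2108.07429, 2021.

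\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{KMN17}
M.~Kerber, D.~Morozov, and A.~Nigmetov. Geometry helps to compare persistence diagrams. \emph{ACM J. Exp. Algorithmics}, 22, 2017.

\bibitem{Lesnick15}
M.~Lesnick. The theory of the interleaving distance on multidimensional persistence modules. \emph{Found. Comput. Math.}, 15(3):613--650, 2015.

\bibitem{MD58}
N.~S. Mendelsohn and A.~L. Dulmage. Some generalizations of the problem of distinct representatives. \emph{Canad. J. Math.}, 10:230--241, 1958.

\end{thebibliography}

\section*{Appendix}
\appendix

\section{Missing proof in section~\ref{sec:modules}}\label{app:miss1}

\noindent{\bf Proposition~\ref{prop:hom} and its proof.}

\begin{proof}
Put $J'=J-\vec\delta$, so that $(\kk_J)_{\to\delta}=\kk_{J'}$ and $p(J')=p(J)-\vec\delta$. Let $\phi:\kk_I\to\kk_{J'}$ be a morphism. Any two points of $I\cap J'$ lie below their coordinatewise maximum, which is again in $I\cap J'$. So naturality forces $\phi$ to be one scalar on $I\cap J'$.

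Suppose this scalar is nonzero and $z\in I\cap J'$. If a lower side of $J'$ exceeds the corresponding side of $I$, then lowering that coordinate of $z$ gives a point $z'\le z$ in $I\setminus J'$. The map from $(\kk_I)_{z'}$ to $(\kk_{J'})_z$ is then nonzero through $(\kk_I)_z$ and zero through $(\kk_{J'})_{z'}$, a contradiction. If an upper side of $J'$ exceeds that of $I$, then raising that coordinate gives a point $z'\ge z$ in $J'\setminus I$ and the dual contradiction. Hence $p(J')\le p(I)$.

Conversely, let $p(J')\le p(I)$. Naturality needs to be checked only for $z\le z'$ with $z\in I$ and $z'\in J'$. In that case both points lie above the lower sides of $I$ and below the upper sides of $J'$. So both lie in $I\cap J'$, and every scalar defines a morphism.
\end{proof}

\section{Missing details in section~\ref{sec:hardness}}\label{app:miss2}

\noindent{\bf Proposition~\ref{prop:layout} and its proof.}

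\begin{proof}
We first draw the wires as well separated curves, and then replace each curve by a path of nodes. Call switches and junctions \emph{sites}. Fix the directions used by junctions once and for all, so that there are only finitely many kinds of sites.

\emph{Curves.} For a kind of site with directions $\sigma_1,\ldots,\sigma_r$, where $r\le4$, fix polygonal curves $\gamma_1,\ldots,\gamma_r$ with rational vertices in $[-5,5]^e$ as follows. They start at the origin and are otherwise disjoint. The curve $\gamma_j$ begins with the segment from $0$ to $\sigma_j$ and does not return to $[-1,1]^e$. It meets the boundary of $[-5,5]^e$ only in its end point $(j,0,5,0,\ldots,0)$. Such curves exist because the directions are distinct and $e\ge3$.

Translate the curves of the $i$-th site by $(20i,0,\ldots,0)$. Omitting trailing zeros, the $h$-th wire has to connect two end points $(\alpha,0,5)$ and $(\beta,0,5)$. Connect them by straight segments through
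$$(\alpha,0,5+h),\quad(\alpha,1,5+h),\quad(\beta,1,5+h),\quad(\beta,0,5+h).$$
Different wires use different values of $\alpha,\beta$ and $h$, so these connections are at least $1$ apart. Each wire now has a curve from one site center to another. Its \emph{middle part} is what remains when the initial segments at both centers are removed. The middle part of each curve is at distance at least $\eta$ from all other curves and all centers, where $0<\eta\le1$ is a constant independent of the instance.

\emph{Nodes.} Scale the drawing by a fixed even integer $\Lambda\ge100/\eta$. Put each site at its scaled center, displacing the odd junctions by $\vec1$. Cut off each ray after $\lfloor\Lambda/\epsilon\rfloor$ nodes. A ray then stays within distance $6$ of its scaled initial segment, and its last node is within distance $8$ of an end of the scaled middle part.

For each wire, let $W$ consist of its two bases, its two truncated rays, and its \emph{tube}. The tube is the set of all even and all odd points within distance $10$ of the scaled middle part. The even and odd points in a cube of radius $10$ are connected by steps in $\{\pm1\}^e$, and these steps are edges. So $W$ is connected by edges. Let the wire be a shortest path in $W$ between the two bases.

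A shortest path has no edges between nonconsecutive nodes. A tube is at distance at least $80$ from all cores, all junction centers, and the sets $W$ of all other wires. Rays of different sites are far apart, as the centers are about $20\Lambda$ or more apart. At a single site, (S1) and the corresponding property of junctions exclude all remaining unwanted edges. Since no tube comes within distance $80$ of a center, every wire follows its rays near both ends. So the configuration contains all its sites.

For an instance of size $m$ there are $O(m)$ sites and $O(m)$ wires, and each curve has length $O(m)$. The bounds on time and coordinates follow.
\end{proof}

\section{Missing proof in section~\ref{sec:upper}}\label{app:miss3}

\noindent{\bf Proposition~\ref{prop:stability} and its proof} (following~\cite{Bjerkevik21}).

\begin{proof}
Let $(\phi,\psi)$ be an $\epsilon$-interleaving of $M$ and $N$, and put $\delta=\max\{1,e-1\}\cdot\epsilon$. Call a summand $I$ of $M$ and a summand $J$ of $N$ \emph{close} if $|p(I)-p(J)|_\infty\le\delta$. Close rectangles are $\delta$-interleaved by the morphisms that are $1$ on the intersections. Indeed, if $z$ and $z+2\vec\delta$ lie in one of them, then $z+\vec\delta$ lies in the other.

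Let $S$ be any set of summands of $M$ that are not $2\delta$-trivial, and let $S^+$ be the set of summands of $N$ close to some member of $S$. We claim that $|S^+|\ge|S|$. Let $\phi_{JI}$ and $\psi_{IJ}$ be the scalars of Proposition~\ref{prop:hom}, taken to be zero for empty intersections. For $I,I'\in S$ put
$$C_{I'I}=\sum_{J\in S^+}\psi_{I'J}\,\phi_{JI}.$$
Write $\Sigma(I)$ for the sum of the coordinates of $p(I)$. We show that if $\Sigma(I')\ge\Sigma(I)$, then $C_{I'I}$ is $1$ for $I'=I$ and $0$ otherwise. Ordering $S$ by $\Sigma$ then makes $C$ triangular with unit diagonal. As $C$ has rank at most $|S^+|$, the claim follows.

So let $\Sigma(I')\ge\Sigma(I)$. Call a summand $J$ of $N$ \emph{active} if $\psi_{I'J}\phi_{JI}\ne0$. An active $J$ satisfies $p(J)\le p(I)+\vec\epsilon$ and $p(I')\le p(J)+\vec\epsilon$. At least one of the vectors $p(J)-p(I)$ and $p(I')-p(J)$ has nonnegative coordinate sum. Its coordinates are at most $\epsilon$, and therefore at least $-(e-1)\epsilon$. Hence $J\in S^+$.

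If $I'\ne I$ and no $J$ is active, then $C_{I'I}=0$ as required. Otherwise $p(I')\le p(I)+2\vec\epsilon$, and we look for a point $z\in I$ with $z+2\vec\epsilon\in I'$. Consider one axis, on which $I$ and $I'$ have the bounds $l,u$ and $l',u'$. It suffices to show that $l+2\epsilon\le u'$. This is clear unless both sides are finite. In that case $e\ge2$, and $u-l$ and $u'-l'$ are at least $2\delta$. The other $e-2$ coordinates of $p(I')-p(I)$ are at most $2\epsilon$, so $(l-l')+(u-u')\le2(e-2)\epsilon$. Therefore
$$2(u'-l)=(u-l)+(u'-l')-(l-l')-(u-u')\ge4\delta-2(e-2)\epsilon\ge4\epsilon,$$
and $z$ exists.

Every active $J$ contains $z+\vec\epsilon$, because its lower sides exceed those of $I$ by at most $\epsilon$ and its upper sides fall below those of $I'$ by at most $\epsilon$. So $C_{I'I}$ is the $(I',I)$ entry of $\psi_{z+\vec\epsilon}\circ\phi_z=\rho^M_{z\to z+2\vec\epsilon}$. This entry is $1$ for $I'=I$ and $0$ otherwise, which proves the claim.

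By Hall's theorem, some matching of close pairs covers all summands of $M$ that are not $2\delta$-trivial. By symmetry, another one covers all such summands of $N$. By the Mendelsohn--Dulmage theorem~\cite{MD58}, a single matching of close pairs covers both sets. So $M$ and $N$ are $\delta$-matched.
\end{proof}

\end{document}
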